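# Many-atom theory of the electron lattice in a circular Rydberg orbital

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular Rydberg electron was recently predicted to form a ring lattice for two ground-state atoms. We extend this theory to any number $N$ of atoms and prove three results for its effective Hamiltonian, valid at every coupling strength. For arbitrary interactions, statistics and temperature, the free energy is that of the same gas in a static lattice, up to an explicit error of order $N^{1/3}$. For ideal gases, we obtain the lowest $N$-atom band at every total angular momentum, with an explicit error that does not grow with $N$. This band describes a freely sliding lattice. Finally, the atoms expand with the group velocity of a Mathieu band. The root-mean-square velocity error is of order $N^{-1/2}$ at arbitrarily long times, and this order is optimal. Lattice tunneling, which for two atoms appears in pair correlations, thus governs the motion of the individual atoms of a gas.

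---

A lattice that is created by the particles it holds can move with them. This idea underlies Fröhlich's sliding charge-density wave [1] and the self-organization of atoms in ring cavities [2–4]. Durst *et al.* [5] recently proposed a version in which the lattice is a single electron, whose two counter-rotating circular Rydberg states are mixed into a standing wave by ground-state atoms. For two atoms, they used numerical spectra and a tight-binding fit to find ballistic tunneling in the relative coordinate. They left open the cases of three or more atoms, of interacting atoms, and of Bose and Fermi gases.

Here, we derive the thermodynamics, band structure and expansion dynamics of their model for general $N$, with proven error bounds. The closest many-body problem studied before is the quantum Hamiltonian mean-field model. Its Hartree states are also Mathieu functions [6], and their angular-momentum projections were examined in Ref. [7]. That model has pair forces of strength $1/N$ and orders only above a threshold. The mean-field limits of central-spin models in Refs. [8,9] likewise scale the coupling down with $N$, and standard bounds on mean-field dynamics grow exponentially in time [10]. In the electron lattice the coupling per atom is fixed, and our dynamical bound holds at all times.

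We place $N$ atoms at angles $\varphi_j$ in the effective Hamiltonian of Ref. [5]. Let $\sigma_z=\pm1$ label the circular states $m=\pm\ell$, and set $\hbar=1$, $\theta_j=2\ell\varphi_j$ and $p_j=-i\partial_{\theta_j}$. Then

$$H=\epsilon\sum_{j=1}^Np_j^2+W-v\,\boldsymbol\sigma\cdot\mathbf Z+b\sigma_z,\qquad \mathbf Z=\sum_j\mathbf n_j,\quad \mathbf n_j=(\cos\theta_j,\sin\theta_j).\tag{1}$$

The parameters $\epsilon=4J\ell^2$ and $v=-V>0$ follow from the rotational constant $J$ and the coupling $V$ of Ref. [5], and $b$ is the Zeeman shift. We have added an interaction $W$, which may be any symmetric, rotation-invariant potential that is bounded below, including contact repulsion. The total angular momentum $K=2\ell Q$ is conserved, where $Q=\sum_jp_j+\sigma_z/2$. At $b=0$ the electron produces the Born–Oppenheimer surfaces

$$\pm v|\mathbf Z|=\pm v\Big[N+2\sum_{i<j}\cos(\theta_i-\theta_j)\Big]^{1/2},$$

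in which the square root couples all atoms at once.

Our first result compares this system with the static lattice $H_{\rm st}=\epsilon\sum_jp_j^2+W-v\sum_j\cos\theta_j$. For bosons, fermions or distinguishable atoms, at any inverse temperature $\beta$, the two free energies satisfy

$$0\le F_{\rm st}-F\le\frac32\Big(\frac{\pi\epsilon v^2N}{4}\Big)^{1/3}+|b|+\frac1\beta\ln\Big[2+2\Big(\frac{4\pi^2vN^2}{\epsilon}\Big)^{1/3}\Big].\tag{2}$$

The error per atom vanishes as $N^{-2/3}$. It is independent of $W$ and, at fixed $\epsilon$ and $v$, of the number of sites $2\ell$. One electron therefore reproduces the equation of state of an optical lattice of depth $2v$, including the strongly interacting Hubbard regime. In contrast to cavity self-organization, the formation of the lattice adds no threshold and no melting transition.

Rotation distinguishes the two systems. From now on we set $W=0$, as in Ref. [5], so that each quasimomentum $k_j=p_j \bmod 1$ is conserved. Let $e(k)$ be the lowest band of the Mathieu operator $\epsilon p^2-v\cos\theta$, and let $\mu(k)=\langle\cos\theta\rangle>0$ in its Bloch state. Define

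$$\mathcal E(\mathbf k,Q)=\max_u\Big[\sum_je(k_j-u)+2\epsilon uQ-N\epsilon u^2\Big].\tag{3}$$

The maximizer $u$ is unique because $e''<2\epsilon$. Our second result is that the exact lowest energy $E(\mathbf k,Q)$ in every allowed sector obeys

$$0\le\mathcal E(\mathbf k,Q)-E(\mathbf k,Q)\le\sqrt{\frac{\epsilon v}{\bar\mu}}+\frac{(b-\epsilon u)^2}{2vN\bar\mu},\qquad\bar\mu=\frac1N\sum_j\mu(k_j-u).\tag{4}$$

This holds for every $N$. It applies to distinguishable atoms, to bosons, and to fermions with distinct $k_j$. Equation (3) is the many-atom counterpart of the two-atom dispersion of Ref. [5], and it needs neither a deep lattice nor fitted parameters.

The maximum lies at $Q=\sum_j[u+e'(k_j-u)/2\epsilon]$. The lattice thus rotates at the velocity $\dot\theta=2\epsilon u$ for which the atoms carry the prescribed angular momentum. For a condensate with all $k_j=0$,

$$\mathcal E=Ne(0)+\frac{JK^2}{N(1-f)}+O\Big(\frac{Q^4}{N^3}\Big),\qquad f=\frac{e''(0)}{2\epsilon}.$$

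The rotational term exceeds the error in Eq. (4) when $\sqrt N\ll|Q|\ll N$. Only a fraction $1-f$ of the gas follows the lattice, which is Leggett's signature of a supersolid [11]. For a filled fermionic band, $N=2\ell$, the sum in Eq. (3) is independent of $u$ up to terms exponentially small in $N$, since $e(k)$ is analytic. Then $\mathcal E\simeq\text{const}+JK^2/N$, and the band insulator slides as a rigid body.

We next consider expansion after release. Let $\Psi_0$ be any normalized state with the electron in the standing wave $\sigma_x=+1$ and all atoms in the lowest band of $H_{\rm st}$, for example in Wannier orbitals. The displacement of atom $j$ along the unwrapped ring is the Heisenberg operator $X_j(t)=2\epsilon\int_0^tp_j(t')\,dt'$. Our third result is that, for all $N$ and all $t\ge0$,

$$\frac1N\sum_j\big\|[X_j(t)-t\,e'(k_j)]\Psi_0\big\|^2\le C\Big(1+\frac{\epsilon^2t^2}{N}\Big).\tag{5}$$

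Here $k_j$ is the conserved operator, and $C$ depends only on $v/\epsilon$ and $b/\epsilon$. The rms displacement is therefore $t$ times the rms group velocity, up to $O(1+\epsilon t/\sqrt N)$. Near the band bottom, the moment of inertia of each atom is enhanced by $1/f$. The order $t^2/N$ in Eq. (5) cannot be improved.

A fixed Zeeman shift drops out of this expansion law, whereas the two-atom dynamics of Ref. [5] requires fields well below 8 mG. The sliding motion is also directly visible. If every atom receives the same integer angular momentum $2\ell u$, Eq. (5) holds with all velocities increased by $2\epsilon u$.

For Sr at $n=80$, the parameters of Ref. [5] give $\epsilon/h=12.81$ MHz and $v/h=7.94$ MHz. The band starts at $e(0)/h=-2.15$ MHz and is $0.86$ MHz wide, with $\mu(0)=0.48$. The inertia enhancement is $1/f=1.85$, compared with $5.8$ for the relative motion of two atoms. For a condensate, the leading error in Eq. (4) is $14.5$ MHz at any $N$, which is 7% of the lattice binding energy at $N=100$.

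In conclusion, within the model of Ref. [5], a single electron provides a gas with a lattice of fixed depth and free position. The bounds hold at all $N$, but they are informative mainly for many atoms, and we have not evaluated $C$. Dynamics with interactions, and the stability of the two-state description at large $N$ (see End Matter), remain open.

## End Matter

### Localization of the lattice and free energy

We localize the collective coordinate $\mathbf Z$ with the functions

$$w_\zeta=(2\pi s^2)^{-1/2}e^{-|\boldsymbol\zeta-\mathbf Z|^2/4s^2},\qquad\boldsymbol\zeta\in\mathbb R^2.$$

Multiplication by $w_\zeta$ preserves the statistics and every $k_j$. We have $\int w_\zeta^2\,d^2\zeta=1$ and, since $|\partial_{\theta_j}\mathbf Z|=1$, also $\int(\partial_{\theta_j}w_\zeta)^2d^2\zeta=1/4s^2$. For $H_0=\epsilon\sum_j(p_j-u)^2+W$, the product rule then gives the IMS localization identity [12]

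$$\int w_\zeta H_0w_\zeta\,d^2\zeta=H_0+\frac{\epsilon N}{4s^2}.\tag{6}$$

To prove Eq. (2), take $u=0$ and $H_\zeta=H_0-v\hat{\boldsymbol\zeta}\cdot\mathbf Z$, where hats denote unit vectors. Each $H_\zeta$ is a rotated copy of $H_{\rm st}$. Write $\mathbb E$ for the average with weight $w_\zeta^2$. Gaussian integration by parts yields

$$\mathbb E\,\hat{\boldsymbol\zeta}\cdot\mathbf Z=\mathbb E|\boldsymbol\zeta|-s^2\,\mathbb E|\boldsymbol\zeta|^{-1}\ge|\mathbf Z|-s\sqrt{\pi/2},$$

because $\mathbb E|\boldsymbol\zeta|^{-1}$ is largest for a centered Gaussian. The operator $\bar H=\int w_\zeta H_\zeta w_\zeta\,d^2\zeta$ therefore satisfies

$$H\ge H_0-v|\mathbf Z|-|b|\ge\bar H-\frac{\epsilon N}{4s^2}-vs\sqrt{\pi/2}-|b|.$$

The choice $s^3=\epsilon N/(\sqrt{2\pi}\,v)$ produces the first two error terms of Eq. (2).

As in the Berezin–Lieb argument [13], Jensen's inequality in an eigenbasis of $\bar H$ gives

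$$\operatorname{Tr}e^{-\beta\bar H}\le\int\operatorname{Tr}\big(w_\zeta^2e^{-\beta H_\zeta}\big)d^2\zeta\le\Big(1+\frac{\sqrt{2\pi}N}{s}\Big)\operatorname{Tr}e^{-\beta H_{\rm st}}.$$

The last step uses that $H_\zeta$ depends only on the direction of $\boldsymbol\zeta$. In any direction, the radial integral of $w_\zeta^2$ is at most

$$\int_0^\infty \frac{r\,e^{-(r-|\mathbf Z|)^2/2s^2}}{2\pi s^2}\,dr\le\frac{1+\sqrt{2\pi}N/s}{2\pi}.$$

The electronic trace contributes a factor of 2, which completes the right inequality of Eq. (2). The left inequality follows by restricting the Gibbs variational principle to states with $\sigma_x=+1$.

### Many-atom band structure

Let $e(k;\lambda)$ be the lowest band of $\epsilon p^2-\lambda\cos\theta$. Let $\psi_\nu>0$ be the amplitude of $p=k+\nu$ in its Bloch state at $\lambda=v$. The Supplementary Material proves that $r_\nu=\psi_{\nu+1}/\psi_\nu$ is nonincreasing in $\nu$, and that

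$$e(k;\lambda)\ge e(k)-\mu(k)\,\frac{\lambda^2-v^2}{2v}\qquad\text{for all }\lambda\ge0.\tag{7}$$

Fix $\mathbf k$ and a real number $u$. Put $T=\epsilon\sum_j(p_j-u)^2$, $G=\sum_je(k_j-u)$ and $M=\sum_j\mu(k_j-u)$. In the sector $Q$,

$$H=T-v\boldsymbol\sigma\cdot\mathbf Z+(b-\epsilon u)\sigma_z+2\epsilon uQ-N\epsilon u^2.\tag{8}$$

*Lower bound.* Summing Eq. (7) over the atoms with $\lambda=v|\boldsymbol\zeta|/M$ gives

$$T-\frac vM\boldsymbol\zeta\cdot\mathbf Z\ge G-\frac{v|\boldsymbol\zeta|^2}{2M}+\frac{vM}2.$$

We multiply by $w_\zeta$ on both sides and integrate, using Eq. (6), $\mathbb E\boldsymbol\zeta=\mathbf Z$ and $\mathbb E|\boldsymbol\zeta|^2=|\mathbf Z|^2+2s^2$. The resulting error is $\epsilon N/4s^2+vs^2/M$. Minimizing it over $s$ yields

$$T-\frac{v|\mathbf Z|^2}{2M}-\frac{vM}{2}\ge G-\sqrt{\frac{\epsilon vN}{M}}.\tag{9}$$

The spin terms in Eq. (8) are bounded below by

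$$-\sqrt{v^2|\mathbf Z|^2+(b-\epsilon u)^2}\ge-\frac{v|\mathbf Z|^2}{2M}-\frac{vM}2-\frac{(b-\epsilon u)^2}{2vM}.$$

Choosing $u$ as the maximizer of Eq. (3) proves the right inequality of Eq. (4).

*Upper bound.* Let $\Phi$ be the product ground state of $T-vZ_x$ in the sector $\mathbf k$, with positive momentum amplitudes. Let $\Phi_P$ be its component with $\sum_jp_j=P$, and define

$$\rho_P=\|\Phi_P\|^2,\qquad S_P=\langle\Phi_{P+1}|\textstyle\sum_je^{i\theta_j}|\Phi_P\rangle.$$

Projecting the eigenvalue equation gives $\langle\Phi_P|T-G|\Phi_P\rangle=v(S_{P-1}+S_P)/2$. With $P=Q-\frac12$, the unnormalized trial state $\Phi_P|{\uparrow}\rangle+\Phi_{P+1}|{\downarrow}\rangle$ thus has

$$\langle T-G-v\boldsymbol\sigma\cdot\mathbf Z\rangle=\frac v2(S_{P-1}-2S_P+S_{P+1}),\qquad\langle\sigma_z\rangle=\rho_P-\rho_{P+1}.\tag{10}$$

Convolution preserves log-concavity [14], so the positive sequence $\rho$ is log-concave. The shift $u\to u+1$ translates it by $N$. By continuity, we can therefore choose $u$ such that $\rho_P=\rho_{P+1}$.

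Let $\langle\cdot\rangle_P$ denote the average over the momentum distribution of $\Phi$ conditioned on the total $P$. Then

$$\frac{S_P}{\rho_P}=\sum_j\big\langle r^{(j)}_{\nu_j}\big\rangle_P,\qquad\frac{S_P}{\rho_{P+1}}=\sum_j\big\langle1/r^{(j)}_{\nu_j-1}\big\rangle_{P+1}.$$

The total momentum of the other atoms has a log-concave distribution. Raising $P$ therefore multiplies the conditional distribution of $\nu_j$ by a nondecreasing function of $\nu_j$, as in Efron's theorem [15]. Since $r_\nu$ is nonincreasing, the first ratio is nonincreasing in $P$ and the second is nondecreasing. For $N=1$ this is immediate.

With $\rho_P=\rho_{P+1}$, it follows that $S_{P\pm1}\le S_P$. Equations (8) and (10) now give $E\le G+2\epsilon uQ-N\epsilon u^2\le\mathcal E$.

The trial state is symmetric among atoms with equal $k_j$, and $H$ does not connect different sectors. The state can therefore be symmetrized, or antisymmetrized when the $k_j$ are distinct, without changing its energy.

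### Expansion dynamics

We first count the atoms outside the lowest band, in the spirit of Ref. [16]. We then write the deviation from the group velocity as a time derivative plus a small remainder. This extends the known ballistic law for one particle in a fixed lattice [17].

Set $\epsilon=1$ and $u=0$, and let $C$ denote constants that depend only on $v$ and $b$. We work in the unsymmetrized Hilbert space. All operators below conserve $\mathbf k$, so it suffices to treat one sector, in which $\langle H\rangle=G$. The band gap and $\mu(k)$ are bounded below uniformly in $k$, so $N/C\le M\le N$. If $M<4$, then $N$ is bounded and Eq. (5) follows from energy conservation. We thus assume $M\ge4$. Expectation values refer to $\Psi=e^{-iHt}\Psi_0$ at an arbitrary time.

*Rigidity of the lattice.* Equation (9) can be written as

$$T-v|\mathbf Z|-G\ge-C+\frac{v(|\mathbf Z|-M)^2}{2M}.$$

Together with $\langle H\rangle=G$, this implies

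$$\langle T-v|\mathbf Z|\rangle-G\le C,\qquad\langle|\mathbf Z|-\boldsymbol\sigma\cdot\mathbf Z\rangle\le C,\qquad\langle(|\mathbf Z|-M)^2\rangle\le CN.\tag{11}$$

In particular, the event $|\mathbf Z|<3M/4$ has probability at most $C/N$.

The vector $\mathbf Z_j=\mathbf Z-\mathbf n_j$ commutes with all operators of atom $j$. Subscripts $\parallel$ and $\perp$ will refer to its direction $\hat{\mathbf Z}_j$, chosen arbitrarily at $\mathbf Z_j=0$, with $(\parallel,\perp,z)$ right-handed. Define

$$h_j=p_j^2-vn_{j\parallel}-e(k_j)\ge0,$$

and let $\Pi_j$ project on its kernel. Summing over the atoms gives

$$\sum_jh_j=T-v|\mathbf Z|-G+v\sum_j(\hat{\mathbf Z}-\hat{\mathbf Z}_j)\cdot\mathbf n_j.$$

Since $|\hat{\mathbf Z}-\hat{\mathbf Z}_j|\le\min(2,2/|\mathbf Z|)$, Eq. (11) yields $\sum_j\langle h_j\rangle\le C$.

Choose a smooth function $0\le\chi\le1$ that vanishes below $1/4$ and equals 1 above $1/2$. Put $\chi_j=\chi(|\mathbf Z_j|/M)$ and $\Gamma_j=\chi_j\Pi_j$. Then $\chi_j=1$ whenever $|\mathbf Z|\ge3M/4$, so $\|(1-\chi_j)\Psi\|^2\le C/N$. The band gap gives $\|(1+|p_j|)(1-\Pi_j)\Psi\|^2\le C\langle h_j\rangle$. With $\eta_j=\|(1+|p_j|)(1-\Gamma_j)\Psi\|$, we obtain

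$$\sum_j\eta_j^2\le C,\qquad\|(1-\sigma_\parallel)\Psi\|^2\le C/N.\tag{12}$$

The second bound follows from Eq. (11), the identity $(1-\boldsymbol\sigma\cdot\hat{\mathbf Z})^2=2(1-\boldsymbol\sigma\cdot\hat{\mathbf Z})$, and the estimate on $\hat{\mathbf Z}-\hat{\mathbf Z}_j$.

The operators $c_j$, $A_j$ and $B_j$ introduced below have finite rank on atom $j$, with kernels that are smooth uniformly in $k_j$. They depend on the other atoms only through $\chi_j$ and a rotation by the angle of $\mathbf Z_j$. Each derivative with respect to $\mathbf Z_j$ therefore contributes a factor $C/N$.

*Velocity of the lattice.* Let $d_j=i[p_j^2,\mathbf n_j]$, taken one Cartesian component at a time. Since $d_j=i[h_j,\mathbf n_j]$, we have $\Gamma_jd_j\Gamma_j=0$. Hence

$$d_j=d_j(1-\Gamma_j)+c_j,\qquad c_j=(1-\Gamma_j)d_j\Gamma_j.$$

Both $\|d_j(1-\Gamma_j)\Psi\|$ and $\|c_j^\dagger\Psi\|$ are at most $C\eta_j$. For $i\ne j$, replacing $\mathbf Z_i$ and $\mathbf Z_j$ by $\mathbf Z-\mathbf n_i-\mathbf n_j$ changes $c_i^\dagger$ and $c_j$ by $O(1/N)$ and makes them commute. Therefore

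$$\Big\|\sum_jc_j\Psi\Big\|^2=\Big\|\sum_jc_j^\dagger\Psi\Big\|^2+\sum_{i,j}\langle[c_i^\dagger,c_j]\rangle\le CN.$$

Because $\|d_j\Psi\|\le C$, it follows that $\|\sum_{i\ne j}d_i\Psi\|\le C\sqrt N$.

For an operator $O(\mathbf Z_j)$ of the type just described, and with $\mathbf n_i'=\partial_{\theta_i}\mathbf n_i$,

$$i[T-p_j^2,O]=\nabla O\cdot\sum_{i\ne j}d_i-i\sum_{i\ne j}(\mathbf n_i'\cdot\nabla)^2O.\tag{13}$$

Applied to $\Psi$, this has norm at most $C/\sqrt N$.

*Velocity of an atom.* Define

$$A_j=-2i\chi_jh_j^{-1}(1-\Pi_j)p_j\Pi_j,\qquad B_j=iv[n_{j\perp},A_j],\qquad A_j'=-\frac{\sigma_zB_j}{2v|\mathbf Z_j|}.$$

The Hellmann–Feynman relation $2\Pi_jp_j\Pi_j=e'(k_j)\Pi_j$ gives $i[h_j,A_j]=[2p_j-e'(k_j)]\Gamma_j$. Since $A_j$ commutes with the spin and with $\mathbf Z_j$,

$$i[H,A_j]=[2p_j-e'(k_j)]\Gamma_j+iv[n_{j\parallel},A_j](1-\sigma_\parallel)-\sigma_\perp B_j+i[T-p_j^2,A_j].$$

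The term $-\sigma_\perp B_j$ is not small, but it is cancelled by $i[-v\boldsymbol\sigma\cdot\mathbf Z_j,A_j']=\sigma_\perp B_j$. The rest of $i[H,A_j']$ consists of a term of the form (13) and a commutator with $p_j^2-v\boldsymbol\sigma\cdot\mathbf n_j$, whose norm is $O(1/N)$. Equations (12) and (13) thus give

$$2p_j-e'(k_j)=i[H,A_j+A_j']+R_j,\qquad\|R_j\Psi\|\le C(\eta_j+N^{-1/2}).$$

We integrate this identity over time in the Heisenberg picture. The commutator contributes at most $2\|A_j+A_j'\|\le C$. Since $\sum_j\|R_j\Psi\|^2\le C$ at every time, the Cauchy–Schwarz inequality bounds the summed squares of the integrated remainders by $Ct^2$. This proves Eq. (5).

*Optimality and kicks.* We restore $\epsilon$. Conservation of $Q$ shows that $N^{-1}\sum_jX_j(t)$ differs from $2\epsilon tQ/N$ by an operator of norm at most $\epsilon t/N$. A product of Bloch states has $\langle Q\rangle=\sum_je'(k_j)/2\epsilon$ and variance $(\Delta Q)^2\ge N/C$. The left side of Eq. (5) is then at least $(\epsilon t/N)^2(2\Delta Q-1)^2$, which is of order $\epsilon^2t^2/N$.

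A uniform kick $U=e^{iu\sum_j\theta_j}$ gives $U^\dagger HU=H-\epsilon u\sigma_z+2\epsilon uQ+N\epsilon u^2$. Since $Q$ commutes with $H$, $\sigma_z$ and every $p_j$, the kick only replaces $p_j$ by $p_j+u$ and $b$ by $b-\epsilon u$.

### Range of the two-state model

All results are statements about Eq. (1), which inherits the vibrational averaging and the two-state truncation of Ref. [5]. For two atoms, that work requires a Stark splitting of at least about $4v$ from the noncircular states. The corresponding worst-case condition for $N$ atoms is $2Nv$, which the fields considered there do not meet at large $N$.

An atomic density of period $\pi/\ell$ changes $m$ only by multiples of $2\ell$. It therefore does not mix the circular doublet with the rest of its manifold. We have not bounded the mixing caused by fluctuations around that density. Equation (1) also describes atoms dispersively coupled to one photon in two counter-propagating modes of a lossless ring cavity [2], where no Stark condition arises.

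## Supplementary Material

This supplement proves the properties of the Mathieu band used above. In the basis $p=k+\nu$, the operator $h_\lambda=\epsilon p^2-\lambda\cos\theta$ has diagonal entries $\epsilon(k+\nu)^2$ and off-diagonal entries $-\lambda/2$. At $\lambda=v$, its normalized ground state is nondegenerate and positive by the Perron–Frobenius theorem. It is therefore analytic in $k$. By compactness, the gap and $\mu=\sum_\nu\psi_\nu\psi_{\nu+1}$ have positive minima. Second-order perturbation theory gives $e''<2\epsilon$.

The Trotter formula constructs $\psi$ as a limit. One starts from a single momentum state and repeatedly applies $e^{-\tau\epsilon p^2}$ and $1+\tau ve^{\pm i\theta}/2$. The first operation multiplies by a log-concave sequence, and the others convolve with one. All of them preserve log-concavity [14], so $r_\nu$ is nonincreasing.

To prove Eq. (7), define $x_\nu$ and $y_\nu$ by

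$$x_\nu\psi_\nu^2=\sum_{i\le\nu}\psi_i^2\Big(1-\frac1{\mu r_{i-1}}\Big),\qquad y_\nu\psi_{\nu+1}^2=\sum_{i>\nu}\psi_i^2\Big(1-\frac{r_i}\mu\Big).$$

Both sums vanish when extended over all $i$. The terms of the first change sign once from positive to negative, and those of the second once from negative to positive. Hence $x_\nu,y_\nu\ge0$. Adding the definitions gives

$$x_\nu+y_{\nu-1}=1,\qquad x_\nu/r_\nu+y_\nu r_\nu=1/\mu.\tag{14}$$

Let $\delta=\mu(\lambda^2-v^2)/2v$, and put $D_\nu=vr_\nu/2+\delta x_\nu$ and $D_\nu'=v/(2r_\nu)+\delta y_\nu$. The eigenvalue equation reads $\epsilon(k+\nu)^2-e(k)=\frac v2(r_\nu+1/r_{\nu-1})$. For any finitely supported vector $g$, it follows that

$$\langle g|h_\lambda-e(k)+\delta|g\rangle=\sum_\nu\big[D_\nu|g_\nu|^2+D'_\nu|g_{\nu+1}|^2-\lambda\operatorname{Re}g_\nu^*g_{\nu+1}\big].$$

Since $\delta\ge-\mu v/2$, Eq. (14) implies $D_\nu,D'_\nu\ge0$. It also gives

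$$D_\nu D_\nu'=\frac{v^2}4+\frac{v\delta}{2\mu}+\delta^2x_\nu y_\nu\ge\frac{\lambda^2}4.$$

Every term in the sum is therefore nonnegative, which proves Eq. (7).

The values quoted for $n=80$ follow from the standard continued fractions, with $q=2v/\epsilon=1.2395$ and $e=\epsilon a/4$:

$$k=0:\quad a=\frac{-2q^2}{4-a-\dfrac{q^2}{16-a-\cdots}}=-0.671,$$

$$k=\tfrac12:\quad a=1-q-\frac{q^2}{9-a-\dfrac{q^2}{25-a-\cdots}}=-0.404.$$

At $k=0$ the Bloch function is $\psi(\theta)\propto1+0.541\cos\theta+0.040\cos2\theta+0.001\cos3\theta$. This gives $\mu(0)=0.48$. Leggett's formula [11], which is exact for one particle in one dimension, gives $1/f=\overline{\psi^2}\;\overline{\psi^{-2}}=1.85$, where bars denote averages over $\theta$.
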